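\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathptmx,microtype,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A phase transition for long cycles in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cycle in a tournament is a circular list of teams, each of which
beats the next. How many cycles of length $k$ can there be among
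$n$ teams? The question goes back to Kendall and Babington Smith (1940)
and Szele (1943). It was recently settled, asymptotically, for fixed $k$
and for $k=n$.

We settle it for all lengths in between, for both cycles and paths.
If $k\to\infty$ and $k/n\to\alpha$, then the maximum exceeds the average by the
factor $e^\alpha$ when $\alpha\le\alpha_*=0.8942\ldots$, and by
$\cosh 1/\cos\sqrt{2\alpha-1}$ when $\alpha\ge\alpha_*$. At $\alpha_*$ the extremal
tournaments jump from quasirandom to circular.
We also find the expected number of long cycles in any random tournament,
in terms of its mean score sequence and its spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that every pair of $n$ teams meets once. The outcome is a
{\it tournament}. A {\it $k$-path} is a list of $k$ distinct teams, each of which
beats the next. If the last team also beats the first, then the list,
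taken up to rotation, is a {\it $k$-cycle}.

\begin{defn}
In a {\it random tournament} the matches are independent, and $i$ beats $j$ with
probability $p_{ij}=1-p_{ji}$. Its {\it mean score sequence} has entries
$x_i=\sum_{j\ne i}p_{ij}$.
For $3\le k\le n$, we let $P_k$ and $C_k$ be its expected numbers of $k$-paths and
$k$-cycles, divided by their values $(n)_k/2^{k-1}$ and $(n)_k/(k2^k)$ when all
$p_{ij}=1/2$. Here $(n)_k=n!/(n-k)!$.
\end{defn}

The possible scores and mean scores were described by Landau \cite{Lan} and
Moon \cite{Moon}. Kolesnik and Sanchez \cite{KS} explained both results
geometrically: random tournaments form a cube, and the mean score sequence
projects this cube onto a zonotope. They suggested that this point of view should
shed light on other statistics of tournaments.

Cycles are the classical measure of how far a tournament is from a ranking.
Kendall and Babington Smith \cite{KBS} observed that the scores
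determine the number of $3$-cycles, and so found its maximum.
Longer cycles are not determined by the scores.
However, $P_k$ and $C_k$ are affine in each coordinate of the cube, and so their
maxima are attained at vertices, that is, by ordinary tournaments.

Two kinds of tournaments compete for these maxima. The first are the
quasirandom tournaments \cite{CG} with nearly equal scores. The second is the
{\it carousel}, in which $n$ is odd and $i$ beats $i+1,\ldots,i+(n-1)/2$ modulo $n$.
(For even $n$, delete a team from the next carousel.)
Short cycles were settled by Grzesik, Kr\'al', Lov\'asz and Volec \cite{GKLV} when
$4\nmid k$ or $k=8$, and by Fang and Huang \cite{FH} for all multiples of $4$.

\begin{thm}[Short cycles \cite{GKLV,FH}]\label{T_short}
Fix $k\ge3$. As $n\to\infty$, the maximum of $C_k$ tends to $1$ if $4\nmid k$, and to
$1+2\sum_{\ell\text{ odd}}(2/(\pi\ell))^k$ if $4\mid k$.
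\end{thm}

For fixed $k$, the maximum of $P_k$ tends to $1$, by Sah, Sawhney and Zhao \cite{SSZ}.

At the other extreme, Szele's bound $\max P_n\ge1$ \cite{Sze} is usually regarded as the
first use of the probabilistic method. Alon \cite{Alon} showed that
$\max P_n=O(n^{3/2})$, and Adler, Alon and Ross \cite{AAR} that $\max P_n\ge e-o(1)$.
The true constant was conjectured by Wormald \cite{Wor}, and recently confirmed by
Divoux and Wang \cite{DW}, who also treat Hamiltonian paths.

\begin{thm}[Hamiltonian cycles \cite{DW}]\label{T_DW}
As $n\to\infty$, the maximum of $C_n$ tends to $\cosh1/\cos1=2.8559\ldots$
\end{thm}

In this work we treat {\it all} of the remaining lengths. We show
(Theorem~\ref{T_main}) that, as $k\to\infty$, the maxima of $P_k$ and $C_k$ are both
$c(k/n)+o(1)$, where
\begin{equation}\label{E_c}
c(\alpha)=
\begin{cases}
e^\alpha&\text{if }0\le\alpha\le\alpha_*,\\[1ex]
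\dfrac{\cosh1}{\cos\sqrt{2\alpha-1}}&\text{if }\alpha_*\le\alpha\le1,
\end{cases}
\end{equation}
and $\alpha_*=0.8942\ldots$ is the unique point in $[1/2,1]$ at which the two expressions
agree. With the results for fixed $k$ above, this determines both maxima asymptotically,
uniformly over $3\le k\le n$. For $0<\alpha<\alpha_*$ every nearly extremal tournament is
quasirandom, and for $\alpha>\alpha_*$ every one is close to the carousel.

There are two main new ingredients. The first is a formula for $P_k$ and $C_k$ that holds on the
whole cube (Theorem~\ref{T_count}). The second is a sharp spectral inequality
(Lemma~\ref{L_crit}). When $k=n$, the logarithm of the quantity to be maximized
is a positive combination of even power sums of singular values, and the carousel
maximizes each of them asymptotically. When $k<n$ the signs are mixed, and at $\alpha_*$ we need an
inequality that is tight at two unrelated tournaments.
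Sections~\ref{S_ham} and~\ref{S_zono} are preparatory. Together they recover
Theorem~\ref{T_DW}, and they overlap in substance with \cite{DW,FH}.
We include proofs of the forms that we need.

Throughout, $S$ is the skew-symmetric matrix with entries $S_{ij}=2p_{ij}-1$ for $i\neq j$,
and $S[U]$ is its principal submatrix on $U$. We let $J=\one\one^T$, and put
\[
B=S/n,\qquad \xi=B\one,\qquad \alpha=k/n,\qquad\gamma=2\alpha-1.
\]
Thus $\xi_i=(2x_i-n+1)/n$ are the centered mean scores.
The nonzero eigenvalues of $B$ are $\pm\ii\mu_j$, where $\mu_1\ge\mu_2\ge\cdots$, and we
extend this sequence by zeros.
We write $\|\cdot\|$ for Euclidean and operator norms, and $\|\cdot\|_F$ for the
Frobenius norm. Since $\|B\|_F\le1$, we have
\begin{equation}\label{E_half}
\textstyle\sum_j\mu_j^2\le1/2,\qquad\|B\|\le1/\sqrt2.
\end{equation}
All error terms are uniform over random tournaments.

\section{A formula for Hamiltonian cycles}\label{S_ham}

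Let
\[
D_\gamma=\prod_j\frac{1+\mu_j^2}{1-\gamma\mu_j^2}
\]
and
\[
\Psi_\alpha(S)=D_\gamma\,
\exp\big(-\alpha\,\xi^T(I+\gamma B^2)^{-1}\xi\big)
\prod_{i=1}^n(1-\alpha\xi_i^2)e^{\alpha\xi_i^2}.
\]
By \eqref{E_half}, $1\le D_\gamma\le4$ and the eigenvalues of $(I+\gamma B^2)^{-1}$ lie in
$[2/3,2]$. The factors in the last product lie in $[0,1]$.
We abbreviate $Q=(I+B^2)^{-1}$ and $\chi(t)=(1-t^2)e^{t^2}$.

\begin{thm}\label{T_ham}
As $n\to\infty$, both $P_n$ and $C_n$ equal $\Psi_1(S)+o(1)$.
\end{thm}

The proof goes through permanents. We begin with a uniform version of an
approximation of McCullagh \cite{McC}. The Gaussian bound in its proof is in the spirit of
Han and Niles-Weed \cite{HNW}.

\begin{lemma}\label{L_per}
Fix $L\ge1$ and let $\rho=3/4$. Let $R$ be a real $n\times n$ matrix with zero row and column
sums, $|R_{ij}|\le L$ and $\|R\|\le\rho n$. Then, uniformly in $R$,
\[
\per(J+R)/n!=\det(I-R^TR/n^2)^{-1/2}+o(1).
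\]
\end{lemma}

\begin{proof}
Write $\per(J+tR)/n!=\sum_rq_rt^r$, and let $N=\lfloor n^{2/3}\rfloor$.

We first discard the terms with $r>N$. If $A$ is positive semidefinite, and $g$ is a complex
Gaussian vector with covariance $A$, then Wick's formula and the AM--GM inequality give
\[
\per A=\E\prod_i|g_i|^2\le\E(\|g\|^2/n)^n=n!\,h_n,
\]
where $h_n$ is the complete symmetric polynomial of degree $n$ in the eigenvalues of $A/n$.
Also $|\per(YZ)|^2\le\per(YY^*)\per(Z^*Z)$ \cite{MN}. Hence the same bound holds for the
absolute value of any permanent, with singular values in place of eigenvalues.

For $|t|=5/4$, the nonzero singular values of $(J+tR)/n$ are $1$ and $5s_i/4$, where $s_i\le\rho$ are those
of $R/n$. Since $\sum s_i\le L\sqrt n$, we get
$h_n\le\prod_i(1-5s_i/4)^{-1}=e^{O(\sqrt n)}$. By Cauchy's estimate,
$\sum_{r>N}|q_r|=o(1)$.

Next, $q_r=a_rn^r/(n)_r$, where
\[
a_r=\frac1{r!\,n^r}\sum_{i,j}\prod_{l=1}^rR_{i(l)j(l)}
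\]
and the sum is over injections $i,j:[r]\to[n]$. The indicator that $i$ is injective is the sum of
$\sgn\sigma$ over permutations with $i\circ\sigma=i$. Given permutations $\sigma,\tau$ of $[r]$, let
$G$ be the bipartite multigraph whose vertices are the cycles of $\sigma$ and of $\tau$, and in
which edge $l\in[r]$ joins the two cycles containing $l$. Let $\hom(G)$ be the sum, over all labelings of its
vertices by $[n]$, of the product of the entries of $R$ along its edges. Then
$r!\,n^ra_r=\sum_{\sigma,\tau}\sgn(\sigma\tau)\hom(G)$. By the exponential formula,
$\sum a_rt^r=\exp(\sum c_rt^r)$, where $c_r$ is defined like $a_r$, but using only connected $G$.

If $G$ has a vertex of degree $1$ then $\hom(G)=0$. For even $r$, there are $(r-1)!$ pairs $\sigma,\tau$ for which $G$
is a cycle, and they contribute $r^{-1}\tr(R^TR/n^2)^{r/2}$ to $c_r$.

Any other connected $G$ has $r-d$ vertices, for some $d\ge1$. It has $v\le2d$ vertices of degree at least $3$,
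joined by $v+d$ paths (possibly closed). Summing over the interior of a path with $l$ edges gives an
entry of a product of $l$ copies of $R$ and $R^T$, which is at most $(L/\rho)^2\rho^ln^{l-1}$ in
absolute value. Therefore
\[
|\hom(G)|\le(L/\rho)^{6d}\rho^rn^{r-d}.
\]
The number of permutations of $[r]$ with $b$ cycles and no fixed points is at most
$r!\,r^{r-2b}/(b!\,2^b(r-2b)!)$, as one sees by listing the cycle lengths.
If $b+b'=r-d$ then $r!/(b!\,b'!)\le r^d2^{b+b'}$. So the number of pairs $\sigma,\tau$ with a given
$d$ is at most
\[
r!\,r^{3d}4^d/(2d)!\le r!\,(400r)^de^{r/10}.
\]
As $\rho e^{1/10}<5/6$, summing over $d$ shows that these graphs contribute
$O(n^{-1/3}(5/6)^r)$ to $c_r$, for $r\le N$.

It follows that $f(t)=\exp(\sum_{r\le N}c_rt^r)$ is bounded on $|t|\le1.1$, and that
$f(1)=\det(I-R^TR/n^2)^{-1/2}+o(1)$. Its coefficients are $O(1.1^{-r})$, and equal $a_r$ for $r\le N$.
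In this range $1\le n^r/(n)_r\le e^{r^2/n}$, and so $\sum_{r\le N}q_r=f(1)+o(1)$.
\end{proof}

Next, we allow unequal scores. Let $q(S)=\per(J+S)/n!$ and
\[
\Phi(S)=\det(I+B^2)^{-1/2}\,e^{-\xi^T(Q-I)\xi}\prod_i(1-\xi_i^2).
\]
Note that $\Psi_1=\det(I-B)\Phi$, and that $0\le\Phi\le2\prod_i(1-\xi_i^2)$.

\begin{lemma}\label{L_q}
As $n\to\infty$, $q(S)=\Phi(S)+o(1)$. In particular, $q$ is bounded by an absolute constant.
\end{lemma}

\begin{proof}
Fix $0<\theta<1/20$. There are three cases.

{\it Case 1: $\|\xi\|>\log n$.} As in \cite{Alon}, we use Br\`egman's theorem \cite{Bre}: a $0$--$1$ matrix with
row sums $r_i$ has permanent at most $\prod_i(r_i!)^{1/r_i}$. By Stirling's formula, this is at most
$\prod_i((r_i+C\log n)/e)$ for a constant $C$. Round the entries of $(J+S)/2$ independently to $0$ or $1$, preserving their means, and take
expectations. Since $\sum\xi_i=0$, and $\log(1+t)\le t-t^2/6$ for $-1<t\le2$, we get
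\[
q(S)\le\prod_i\Big(1+\xi_i+\frac{2C\log n}n\Big)\le n^{2C}e^{-\|\xi\|^2/6}=o(1).
\]
Clearly $\Phi(S)=o(1)$ also.

{\it Case 2: $\|\xi\|\le2\log n$ and all $|\xi_i|\le1-\theta$.} We show that $q=(1+o(1))\Phi$, by
rescaling rows and columns. Let $\eps=n^{-1/2}\log^3n$.
Consider the set of pairs $u,v\in\R^n$ with mean zero and norms at most $(10/\theta)\log n$.
On this set, all coordinates of $Bu$ and $Bv$ are $O(n^{-1/2}\log n)$.
Define $u',v'$ of mean zero by requiring that $\one+u'$ and $\one+v'$ be proportional to
$1/(\one+\xi+Bv)$ and $1/(\one-\xi-Bu)$, with division taken coordinatewise. Then
\begin{equation}\label{E_u}
u'=\frac{w-\bar w\one}{1+\bar w},\qquad w=-\frac{\xi}{\one+\xi}-Bv+O(\eps),
\end{equation}
where the error is in norm, and $\bar w=O(n^{-1/2}\log n)$ is the mean of $w$.
A similar formula holds for $v'$. As $2+10/\sqrt2<10$, the map $(u,v)\mapsto(u',v')$ preserves our set for large $n$.
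Let $(u,v)$ be a fixed point, given by Brouwer's theorem.

The matrix with entries $(1+u_i)(1+S_{ij})(1+v_j)$ has constant row and column sums. Write it as
$\kappa(J+R)$, where $R$ has zero row and column sums. Then
\[
\kappa=1+(\xi^Tu-\xi^Tv+u^TBv)/n.
\]
The entries of $R$ are bounded in terms of $\theta$, and $\|R/n-B\|_F=O(\eps)$. By Lemma~\ref{L_per},
\[
q(S)=\frac{1+o(1)}{\det(I+B^2)^{1/2}}\,\kappa^{-n}\prod_i(1+\xi_i+(Bv)_i)(1-\xi_i-(Bu)_i).
\]
We expand using $\log(1+s+t)=\log(1+s)+t-st-t^2/2+O(|t|(s^2+t^2))$. The product, together with
$\kappa^{-n}$, becomes $e^{\Lambda+o(1)}\prod_i(1-\xi_i^2)$, where
\[
\Lambda=-\xi^TB(u+v)-u^TBv-\tfrac12\|Bu\|^2-\tfrac12\|Bv\|^2.
\]
Apply $B$ to \eqref{E_u}. Since $B\one=\xi$, and $\|Bf\|\le n^{-1/2}\sum|f_i|$ for any $f$, we obtain
$Bu=-B(\xi+Bv)+O(\eps)$. Likewise $Bv=B(\xi+Bu)+O(\eps)$. These equations hold without error for
$u_0=-Q(I+B)\xi$ and $v_0=Q(I-B)\xi$. By \eqref{E_half}, $B(u-u_0)$ and $B(v-v_0)$ are $O(\eps)$, so we may
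evaluate $\Lambda$ at $u_0,v_0$. Odd powers of $B$ do not contribute to quadratic forms, and so, up to $o(1)$,
\[
\Lambda=\xi^T\big(2B^2Q-2B^2Q^2+B^2(I-B^2)Q^2\big)\xi=\xi^TB^2Q\xi=-\xi^T(Q-I)\xi.
\]

{\it Case 3: $\|\xi\|\le\log n$, and $|\xi_i|>1-\theta$ for exactly $m\ge1$ indices.}
Multiply the corresponding rows and columns of $S$ by $1-\theta$, to obtain $S'$. Comparing entries,
$q(S)\le(1-\theta)^{-2m}q(S')$. Since $m=O(\log^2n)$, Case 2 applies to $S'$, with $\theta/2$ in place of $\theta$.
For large $n$, each of the $m$ indices contributes a factor of at most $5\theta$ to $\Phi(S')$. Hence
$q(S)\le3(6\theta)^m\le18\theta$, while $\Phi(S)\le4\theta$.

Letting $\theta\to0$ completes the proof.
\end{proof}

To pass from permanents to paths, we use a weighted form of an identity that can be found in
Irving and Omar \cite{IO}.

\begin{proof}[Proof of Theorem~\ref{T_ham}]
Let $M=J+S$. For $a,b\in[0,2]^n$, let $Y(a,b)$ be the average of
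$a_{\pi_1}M_{\pi_1\pi_2}\cdots M_{\pi_{n-1}\pi_n}b_{\pi_n}$ over all orderings $\pi$ of $[n]$.
Put $A=ba^T-M$ and $X=\operatorname{diag}(t_1,\ldots,t_n)$. Then
\[
1+a^T(I-XM)^{-1}Xb=\det(I+XA)/\det(I-XM).
\]
We extract the coefficient of $t_1\cdots t_n$. By MacMahon's master theorem, the coefficient of $\prod_{i\in V}t_i$ in
$1/\det(I-XM)$ is $\per M[V]$. Therefore
\[
Y(a,b)=\sum_{U\subset[n]}\frac{\det A[U]}{(n)_{|U|}}\,q(S[U^c]).
\]
By Hadamard's inequality and Lemma~\ref{L_q}, the terms with $|U|=s$ have total absolute value
$O(4^ss^{s/2}/s!)$. This is summable, so we can treat each fixed $s$ separately.

Passing to a subsequence, we may assume that $\|\xi\|\to\infty$ or that $\|\xi\|$ is bounded.
In the first case $q(S[U^c])=o(1)$, and so $Y$ and $\Psi_1$ both tend to $0$.
In the second case, for all but $o(n^s)$ sets $U$, deleting $U$ changes $\xi$ by $o(1)$ in norm,
and $B$ by $o(1)$ in Frobenius norm (after padding with zeros). For these sets $q(S[U^c])=\Phi(S)+o(1)$. Hence
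$Y=\Phi(S)\det(I+A/n)+o(1)$. With $G=(I-B)^{-1}/n$, we have
\[
\det(I+A/n)=\det(I-B)\big[(1+a^TGb)(1-\one^TG\one)+(a^TG\one)(\one^TGb)\big].
\]
Both $nG\one$ and $nG^T\one$ are within $\|\xi\|$ of $\one$. So the bracket is $\bar a\bar b+o(1)$,
where $\bar a$ and $\bar b$ are the means. In either case, $Y(a,b)=\bar a\bar b\,\Psi_1(S)+o(1)$.

For paths, $P_n=Y(\one,\one)$. For cycles, delete a team $z$ that minimizes $|\xi_z|$. Then $C_n$ is the value of $Y(a,b)$
for the remaining teams, with $a_i=M_{zi}$ and $b_i=M_{iz}$. If $\|\xi\|\to\infty$ this is $o(1)$.
If $\|\xi\|$ is bounded then $\xi_z\to0$, so $\bar a,\bar b\to1$ and the deletion changes $\Psi_1$ by $o(1)$.
\end{proof}

\section{A formula for all lengths}

\begin{thm}\label{T_count}
As $k\to\infty$, both $P_k$ and $C_k$ equal $\Psi_{k/n}(S)+o(1)$, uniformly over all $n\ge k$ and all random
tournaments on $n$ teams.
\end{thm}

In particular, the mean scores alone decide whether the number of long cycles is of the same
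order as the average.

\begin{corollary}
Let $\Pi=\prod_i(1-\alpha\xi_i^2)$. As $k\to\infty$, both $P_k$ and $C_k$ lie between $\Pi^2-o(1)$ and
$4\Pi^{2/3}+o(1)$.
\end{corollary}

This follows from the bounds given after the definition of $\Psi_\alpha$, since $\Pi\le e^{-\alpha\|\xi\|^2}$.

To prove the theorem, we apply Theorem~\ref{T_ham} to a uniformly random set $U$ of $k$ teams.
Even if all mean scores are equal, those within $U$ fluctuate, and this changes the answer by a constant factor.
Let $\eps_i$ be the indicator that $i\in U$, and let $m$ be the uniform probability measure on $[n]$.
The uniform probability measure on $U$ is then $m+k^{-1/2}\nu$, where $\nu(i)=k^{-1/2}(\eps_i-\alpha)$.

\begin{lemma}\label{L_nu}
Fix $r$. If $|\varphi(i_1,\ldots,i_r)|\le g(i_1)\le1$, then $\E[\nu^{\otimes r}(\varphi)^2]=O(m(g))$.
\end{lemma}

\begin{proof}
Consider a list of $2r$ indices, in which $s$ values appear once and $t$ values appear more than once. We claim that
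\[
\E\prod_l(\eps_{i_l}-\alpha)=O(\alpha^{s+t}k^{-s/2}).
\]
Each power of $\eps_i-\alpha$ has the form $O(\alpha)+O(1)\eps_i$, so it is enough to consider
\[
\E\Big[\eps_1\cdots\eps_t\prod_{i=t+1}^{t+s}(\eps_i-\alpha)\Big]=\alpha^{s+t}\Delta^sf(t),
\qquad f(u)=\prod_{0\le l<u}\frac{1-l/k}{1-l/n},
\]
where $\Delta$ is the forward difference. In the expansion of $f(u)$ in $1/k$ and $1/n$, the terms of degree $j$ are
polynomials in $u$ of degree at most $2j$. Those with $2j<s$ are annihilated by $\Delta^s$, which proves the claim.

Now expand the square. The lists with a given pattern contribute $O(m(g)k^{t+s/2-r})$, and $2t+s\le2r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_count}]
By Theorem~\ref{T_ham}, $P_k$ and $C_k$ both equal $\E\Psi_1(S[U])+o(1)$.
Let $B_U$, $Q_U$ and $\xi^U$ be the quantities associated with $S[U]$.
For $i\in U$, put $\zeta_i=\xi^U_i-\xi_i$. Given that $i\in U$, this is a centered sample mean, up to $O(1/k)$, and so
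its fourth moment is $O(k^{-2})$. In particular, $\E\sum_{i\in U}\zeta_i^2=O(1)$.

The sum $\sum_{i\in U}\xi_i^2$ has mean $\alpha\|\xi\|^2$, and its variance is no larger. If
$\alpha\|\xi\|^2\to\infty$, then $\|\xi^U\|\to\infty$ in probability, and both $\E\Psi_1(S[U])$ and $\Psi_\alpha(S)$ tend to $0$.
So we may assume that $\alpha\|\xi\|^2$ is bounded.

Write $\ip fg=f^Tg/n$ and $\|f\|_m^2=\ip ff$. Let
\[
y=\sqrt k\,\xi,\qquad w=k^{-1/2}S\one_U.
\]
Then $\|y\|_m^2=\alpha\|\xi\|^2$, and $\E\|w\|_m^2$ is bounded. In the first step below, errors are in probability.

{\it Step 1: Removing the dependence of the matrices on $U$.}
By Lemma~\ref{L_nu}, $\tr B_U^r=\tr B^r+o(1)$ for each $r$. By \eqref{E_half}, it follows that the values of $D_1$ for $S[U]$ and $S$
differ by $o(1)$. Next,
\[
(\xi^U)^TB_U^r\xi^U=-k\,(m+k^{-1/2}\nu)^{\otimes(r+3)}\big(S_{i_0i_1}S_{i_1i_2}\cdots S_{i_{r+1}i_{r+2}}\big).
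\]
Expand this according to which vertices of the path carry $\nu$. The terms in which no interior vertex
does so add up to $\ip w{B^rw}$. The other terms are of three types.

Those with three or more copies of $\nu$ are $o(1)$, by Lemma~\ref{L_nu}.
In those with two copies, some endpoint carries $m$, and integrating it out leaves a factor $\pm\xi$ at its neighbor.
Since $m(|\xi|)=O(k^{-1/2})$, these are also $o(1)$, by Lemma~\ref{L_nu}.
Those with one copy equal $\pm\sqrt k\,\nu(\varphi)$, where $\varphi_i=(B^a\xi)_i(B^b\xi)_i$ and $a+b=r$.
They have mean zero and variance at most $k\|\varphi\|_m^2$. If $a\ge1$, then all coordinates of $B^a\xi$ are at most $\|\xi\|_m$ in absolute value,
and likewise for $b$. So the variance is $O(1/k)$, unless $r=0$. When $r=0$, the term is $\sum_{i\in U}\xi_i^2-\|y\|_m^2$.

Summing the geometric series for $Q_U$ and $Q$, we find that
\[
(\xi^U)^TQ_U\xi^U=\ip w{Qw}+\sum_{i\in U}\xi_i^2-\|y\|_m^2+o(1).
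\]
Finally, $|\chi(\xi_i^U)-\chi(\xi_i)|=O(|\xi_i|^3|\zeta_i|+\zeta_i^4)$, and the sum of this over $i\in U$ has mean $o(1)$.
Altogether,
\begin{equation}\label{E_sample}
\Psi_1(S[U])=D_1\,e^{\|y\|_m^2}\,e^{-\ip w{Qw}}\prod_j(1-\eps_j\xi_j^2)+o(1).
\end{equation}
Everything here is bounded, so we may take expectations.

{\it Step 2: Computing the expectation.}
Let $V_j$ be column $j$ of $S$, minus $\xi$. Then $\sum V_j=0$, $\|V_j\|_m\le2$, and
\begin{equation}\label{E_w}
w=y+k^{-1/2}\sum_j(\eps_j-\alpha)V_j.
\end{equation}
As in H\'ajek \cite{Haj}, we can make the $\eps_j$ independent, with mean $\alpha$, by adding or deleting uniformly random teams,
at most $\sqrt k$ of them on average. This changes the right side of \eqref{E_w} by $O(k^{-1/4})$ in root mean square, and the product in
\eqref{E_sample} by $O(k^{-1/2})$ in mean. So we may assume that the $\eps_j$ are independent, with $w$ defined by \eqref{E_w}.

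Let $g$ be a centered Gaussian vector with covariance $2Q$ with respect to $\ip\cdot\cdot$, so that
$e^{-\ip w{Qw}}=\E_ge^{\ii\ip gw}$. The variables $\theta_j=k^{-1/2}\ip g{V_j}$ have variance $O(1/k)$. Given $g$,
\[
\E\big[(1-\eps_j\xi_j^2)e^{\ii(\eps_j-\alpha)\theta_j}\big]
=(1-\alpha\xi_j^2)e^{-\alpha(1-\alpha)\theta_j^2/2}+O(\alpha|\theta_j|^3+\alpha\xi_j^2|\theta_j|).
\]
These factors have modulus at most $1$, and the errors have total mean $O(k^{-1/2})$. Also
$\alpha\sum_j\theta_j^2=\|Bg\|_m^2-\ip g\xi^2$, and the last term has mean $O(1/k)$. Hence
\[
\E\Psi_1(S[U])=D_1\prod_j(1-\alpha\xi_j^2)e^{\alpha\xi_j^2}\cdot
\E_g e^{\ii\ip gy-(1-\alpha)\|Bg\|_m^2/2}+o(1).
\]
Since $Q^{-1}-2(1-\alpha)B^2=I+\gamma B^2$, the Gaussian integral equals
\[
\prod_j\frac{1-\mu_j^2}{1-\gamma\mu_j^2}\cdot\exp\big(-\ip y{(I+\gamma B^2)^{-1}y}\big).
\]
This gives $\Psi_\alpha(S)+o(1)$, as claimed.
\end{proof}

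\section{A zonotopal bound on the spectrum}\label{S_zono}

Since $\Psi_\alpha\le D_\gamma$, it remains to understand the spectrum of $B$. For odd $\ell$, let
$\lambda_\ell=2/(\pi\ell)$. Sums over $\ell$ will always be over positive odd integers.
We have $\sum_\ell\lambda_\ell^2=1/2$ and $\prod_\ell(1-t^2\lambda_\ell^2)=\cos t$.

The next inequality is of the kind that underlies Theorems~\ref{T_short} and~\ref{T_DW}.
Its limiting case $\mu_1\le2/\pi$ appears in \cite{GKLV}. We derive it from the area of a planar zonotope.

\begin{lemma}\label{L_zono}
For every integer $r\ge1$, we have $\sum_j\mu_j^{2r}\le\sum_\ell\lambda_\ell^{2r}$.
\end{lemma}

\begin{proof}
Identify vectors in $\R^n$ with step functions on $[0,1]$, so that $\ip\cdot\cdot$ is the inner product of $L^2[0,1]$.
Let $f^*$ be the decreasing rearrangement of $|f|$, and let $K$ be the self-adjoint operator
$Kf(u)=\int_0^{1-u}f$. We claim that, for $f,g\in\R^n$,
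\begin{equation}\label{E_zono}
\ip g{Bf}\le\ip{g^*}{Kf^*}.
\end{equation}
Let $Z$ be the centered zonotope with generators $v_i=(f_i,g_i)/n$. Then
\[
\ip g{Bf}\le\sum_{i<j}|\det(v_i,v_j)|=\operatorname{area}(Z).
\]
Let $Z'$ be the reflection of $Z$ in the horizontal axis. By the Brunn--Minkowski inequality, $(Z+Z')/2$ has at least
the area of $Z$. This zonotope is symmetric in both axes, and its boundary in the first quadrant consists of the steps
$(|f_i|,-|g_i|)/(2n)$, in some order. Relabeling in that order, its area is
\[
\iint_{u<v}|f(u)||g(v)|\,du\,dv\le\int_0^1|g(v)|\int_0^vf^*(u)\,du\,dv\le\ip{g^*}{Kf^*},
\]
by the rearrangement inequality. This proves \eqref{E_zono}.

Now suppose that $|f|\le1$. We show by induction that $\ip g{B^rf}\le\ip{g^*}{K^r1}$ for all $g$. This is clear for $r=0$.
If it holds for $r$, then choosing $g$ with values in $\{0,\pm1\}$ gives $\int_0^t(B^rf)^*\le\int_0^tK^r1$ when $nt$ is an integer.
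The right side is concave, so this holds for all $t$. As $Kg^*$ is nonnegative and decreasing, \eqref{E_zono} gives
\[
\ip g{B^{r+1}f}\le\ip{Kg^*}{(B^rf)^*}\le\ip{Kg^*}{K^r1}=\ip{g^*}{K^{r+1}1}.
\]
Taking $g=B^rf$, we obtain $\|B^rf\|_{L^2}\le\|K^r1\|_{L^2}$.

The functions $\sqrt2\cos(\pi\ell u/2)$ form an orthonormal eigenbasis of $K$, with eigenvalues $\pm\lambda_\ell$. Their inner
products with $1$ are $\pm\sqrt2\lambda_\ell$. Hence $\|K^{r-1}1\|_{L^2}^2=2\sum_\ell\lambda_\ell^{2r}$.
On the other hand, $2\sum_j\mu_j^{2r}=\|B^r\|_F^2$ is the average of $\|B^{r-1}f\|_{L^2}^2$ over the columns $f$ of $S$.
\end{proof}

\begin{remark}
For $f=\one$ and $g=\one_A-\one_{A'}$, where $A$ and $A'$ are disjoint and of equal size, \eqref{E_zono} is the sum of
two of the inequalities of Landau and Moon. It can thus be seen as a weighted form of their conditions.
\end{remark}

\section{A phase transition}

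We now come to the main result. Recall the function $c$ in \eqref{E_c}.

\begin{thm}\label{T_main}
As $k\to\infty$, uniformly in $n\ge k$, the maximum numbers of $k$-cycles and $k$-paths in a tournament on $n$ teams are
\[
\big(c(k/n)+o(1)\big)\frac{(n)_k}{k2^k}\qquad\text{and}\qquad\big(c(k/n)+o(1)\big)\frac{(n)_k}{2^{k-1}}.
\]
Furthermore, suppose that $k/n\to\alpha>0$, and that a sequence of tournaments attains either maximum asymptotically.
Then $\|\xi\|\to0$. If $\alpha<\alpha_*$, the tournaments are quasirandom, that is, $\|B\|\to0$. If $\alpha>\alpha_*$,
they differ from a relabeled carousel in $o(n^2)$ matches.
\end{thm}

To prove this, we write
\begin{equation}\label{E_D}
\log D_\gamma=(1+\gamma)\sum_j\mu_j^2+\sum_jF_\gamma(\mu_j)\le\alpha+\sum_jF_\gamma(\mu_j),
\end{equation}
where
\[
F_\gamma(t)=\log(1+t^2)-\log(1-\gamma t^2)-(1+\gamma)t^2.
\]
Note that
\begin{equation}\label{E_h}
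F_\gamma'(t)=2t^3h_\gamma(t^2),\qquad h_\gamma(y)=\frac{\gamma^2}{1-\gamma y}-\frac1{1+y}.
\end{equation}
For $\gamma\ge0$, the function $h_\gamma(y)$ is increasing in both $\gamma$ and $y$. Hence
\[
\sum_\ell F_\gamma(\lambda_\ell)=\log\frac{\cosh1}{\cos\sqrt\gamma}-\frac{1+\gamma}2
\]
is strictly increasing on $[0,1]$. Its zero is $\gamma_*=2\alpha_*-1$, and evaluating at the endpoints shows that
\begin{equation}\label{E_gamma}
0.7884<\gamma_*<0.7885.
\end{equation}

The heart of the matter is the following inequality, at the critical point.

\begin{lemma}\label{L_crit}
Every random tournament satisfies $\sum_jF_{\gamma_*}(\mu_j)\le0$. Moreover, if $\mu_1\to2/\pi$, then, after relabeling, there are
signs $\sigma_i$ such that
\[
\sum_{i,j}|S_{ij}-\sigma_i\sigma_j\sgn(j-i)|=o(n^2).
\]
\end{lemma}

Only the first term of the sum can be positive, and only if $\mu_1$ is close to $\lambda_1$. We will show that in this case the other
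$\mu_j$ cannot fall far below $\lambda_3,\lambda_5,\ldots$, so that their negative terms make up for it.

\begin{proof}
Write $F=F_{\gamma_*}$, $h=h_{\gamma_*}$ and $G=-F$. We use the following numerical facts. Each follows from
\eqref{E_h} and monotonicity, by evaluating at an endpoint of \eqref{E_gamma}.
\begin{enumerate}
\item[(a)] $F\le0$ on $[0,0.632]$. Indeed, $F$ decreases and then increases, and $F(0.632)<-0.00005$.
\item[(b)] $F(\lambda_1)-F(t)\ge0.1(\lambda_1-t)$ for $t\in[0.632,\lambda_1]$. Indeed, $F$ is convex on this interval,
which has length less than $0.00462$, and $F(\lambda_1)-F(0.632)>0.000464$.
\item[(c)] $G$ is increasing and convex on $[0,0.32]$. Indeed, $h\le-0.23$ and $h'\le1.6$ on $[0,0.32^2]$.
\item[(d)] $G'(\lambda_3)\le0.006$, and $G'(t)\le2(1-\gamma_*^2)t^3\le0.757t^3$. In particular, $G'(\lambda_5)\le0.0016$.
\end{enumerate}
By (a), we may assume that $\mu_1\ge0.632$. Put $\delta=\lambda_1-\mu_1$. By Lemma~\ref{L_zono}, $0\le\delta<0.00462$.
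By \eqref{E_half}, $\mu_2\le0.32$.

{\it Step 1: A reference ranking.}
Let $z$ be an eigenvector of the Hermitian matrix $-\ii B$ with eigenvalue $\mu_1$. Conjugating $S$ by a signed permutation matrix
does not change its spectrum. So we may assume that the arguments of $z_1,\ldots,z_n$ lie in $[0,\pi)$ and are nondecreasing.

View $z$ as a unit vector in the complex space $L^2[0,1]$, and $S$ as a step kernel on $[0,1]^2$. Let $H$ and $H_0$ be the self-adjoint operators with kernels
$-\ii S(u,v)$ and $-\ii\sgn(v-u)$. The positive eigenvalues of $H$ are the nonzero $\mu_j$. The functions $e_{\pm\ell}(u)=e^{\pm\ii\pi\ell u}$
form an orthonormal eigenbasis of $H_0$, with eigenvalues $\pm\lambda_\ell$.

Let $T=H_0-H$. Its kernel is $-\ii W$, where $W(u,v)=\sgn(v-u)-S(u,v)$ is skew-symmetric and lies in $[0,2]$ for $u<v$.
For any $f$,
\[
\ip f{Tf}=2\iint_{u<v}W(u,v)\operatorname{Im}\big(\overline{f(u)}f(v)\big)\,du\,dv.
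\]
By the choice of ordering, $\ip z{Tz}\ge0$. We measure the size of $W$ by
\[
\eta=\ip{e_1}{Te_1}=\iint|W(u,v)|\sin(\pi|u-v|)\,du\,dv.
\]
Since $\mu_1\ge\ip{e_1}{He_1}$, we have $\eta\ge\delta$. By skew-symmetry, for positive odd $\ell$ and $\ell'$,
\begin{equation}\label{E_entries}
|\ip{e_\ell}{Te_{\ell'}}|\le\iint|W(u,v)|\,\Big|\sin\frac{\pi(\ell+\ell')(u-v)}2\Big|\,du\,dv\le\frac{\ell+\ell'}2\,\eta.
\end{equation}

{\it Step 2: Bounding $\eta$ in terms of $\delta$.}
After a change of phase, $z=ae_1+bw$, where $a,b\ge0$ and $w$ is a unit vector orthogonal to $e_1$.
Let $\tau=\ip w{H_0w}$. Then $\tau\le\lambda_3$, so $\mu_1-\tau\ge0.4197$. From $\ip z{Tz}\ge0$ we get $\mu_1\le a^2\lambda_1+b^2\tau$, that is,
\[
b^2(\mu_1-\tau)\le a^2\delta.
\]
In particular $a>0$. Pair the equation $Hz=\mu_1z$ with $ae_1$ and with $bw$, and eliminate $\ip{e_1}{Hw}$. This gives
\[
a^2(\eta-\delta)=b^2\big(\mu_1-\ip w{Hw}\big)\le b^2(\mu_1-\tau+\|T\|).
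\]
Combining the last two displays,
\begin{equation}\label{E_eta0}
\eta\le(2+\|T\|/0.4197)\,\delta.
\end{equation}
As $\|T\|\le2\lambda_1$, this already shows that $\eta\le0.024$.

The spectrum of $T$ is symmetric, so $\|T\|^2\le\frac12\iint W^2\le\iint|W|$. Let $t$ be the distance from $u-v$ to the nearest integer,
and let $\beta=0.4\sqrt\eta$. (Note that $\eta>0$, since $S$ vanishes on the diagonal squares.) By concavity of the sine,
\[
|W|\le|W|\frac{\sin\pi t}{\sin\pi\beta}+2(1-t/\beta)_+.
\]
We integrate, using $\sin\pi\beta\ge0.99\pi\beta$, to get
$\iint|W|\le\eta/\sin\pi\beta+2\beta\le1.604\sqrt\eta$. Put $s=\eta^{1/4}$. Then \eqref{E_eta0} gives
\begin{equation}\label{E_eta}
\eta\le(2+3.02s)\,\delta.
\end{equation}
Since $s\le0.4$, it follows that $\eta\le0.015$, and so $s\le0.35$. Also, if $\delta\to0$ then $\iint|W|\to0$.
This is the second claim of the lemma.

{\it Step 3: The other eigenvalues.} Let
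\[
m_3=\lambda_3-3.2\eta,\qquad m_5=\lambda_5-5\eta-(\eta-\delta),\qquad m_\ell=\lambda_\ell-\ell\eta\quad(\ell\ge7).
\]
This sequence is decreasing, and $m_5>0$. By \eqref{E_entries}, the compression of $H-m_3I$ to the span of $e_1$ and $e_3$ has diagonal
entries at least $0.4$ and $0.2\eta$, and off-diagonal entries of modulus at most $2\eta$. As $\eta\le0.015$, it is positive semidefinite.
Hence $\mu_2\ge m_3$, by the min--max principle. For $j\ge3$, Ky Fan's maximum principle and \eqref{E_entries} give
$\mu_1+\cdots+\mu_j\ge\sum_{\ell\le2j-1}(\lambda_\ell-\ell\eta)$. Therefore, for all $j\ge2$,
\[
\mu_2+\cdots+\mu_j\ge m_3+m_5+\cdots+m_{2j-1}.
\]
So $(\mu_2,\mu_3,\ldots)$ weakly majorizes the positive parts of $(m_3,m_5,\ldots)$. Sums of an increasing convex function respect weak
majorization \cite{MOA}, and so (c) gives $\sum_{j\ge2}G(\mu_j)\ge\sum_{\ell\ge3}G((m_\ell)_+)$.
Recall that $\sum_\ell F(\lambda_\ell)=0$. Using (b), (c) and (d), we obtain
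\begin{equation}\label{E_total}
\sum_jF(\mu_j)\le-0.1\delta+0.0192\eta+0.0016(\eta-\delta)+\Sigma,
\end{equation}
where $\Sigma=\sum_{\ell\ge5}\big[G(\lambda_\ell)-G((\lambda_\ell-\ell\eta)_+)\big]$.

{\it Step 4: Conclusion.}
For $t\ge0$ we have $1-(1-t)_+^4\le4t/(1+3t/2)$. Apply this with $t=\ell^2\eta/\lambda_1$, and put $\omega=1.53s^2$. By (d),
\[
\Sigma\le0.196\,\eta\sum_{\ell\ge5}\frac1{\ell^2(1+\omega^2\ell^2)}
=0.196\,\eta\Big(\frac{\pi^2}8-\frac{10}9-\sum_{\ell\ge5}\frac1{\ell^2+\omega^{-2}}\Big).
\]
By comparison with an integral, the last sum is at least
\[
\frac\omega2\Big(\frac\pi2-\arctan5\omega\Big)\ge\frac{\pi\omega}{4(1+5\omega)}.
\]
Here we used that $5\omega\le1$, and that $(1+t)\arctan t\le\pi t/2$ on $[0,1]$, by convexity. Hence
$\Sigma\le\eta\,(0.0241-0.235s^2/(1+7.7s^2))$. By \eqref{E_total} and \eqref{E_eta},
\[
\sum_jF(\mu_j)\le\eta\Big(\frac{0.0449+0.111s^2}{1+7.7s^2}-\frac{0.1016}{2+3.02s}\Big).
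\]
Finally, since $s\le0.35$,
\[
0.1016(1+7.7s^2)-(2+3.02s)(0.0449+0.111s^2)\ge0.0118-0.136s+0.44s^2.
\]
This quadratic has negative discriminant, and so it is positive. Therefore $\sum_jF(\mu_j)\le0$.
\end{proof}

The theorem now follows by moving $\gamma$ away from $\gamma_*$.

\begin{proof}[Proof of Theorem~\ref{T_main}]
By Theorem~\ref{T_count}, the upper bounds follow once we show that $D_\gamma\le c(\alpha)$.
If $\gamma\le0$, then $F_\gamma\le0$ by \eqref{E_h}. For $\gamma\ge0$, we use
\begin{equation}\label{E_shift}
\sum_jF_\gamma(\mu_j)=\sum_jF_{\gamma_*}(\mu_j)+\sum_{r\ge2}\frac{\gamma^r-\gamma_*^r}r\sum_j\mu_j^{2r}.
\end{equation}
If $\gamma\le\gamma_*$, this is at most $0$, by Lemma~\ref{L_crit}. If $\gamma\ge\gamma_*$, it is at most $\sum_\ell F_\gamma(\lambda_\ell)$,
by Lemmas~\ref{L_zono} and~\ref{L_crit}. In all cases, \eqref{E_D} gives $D_\gamma\le c(\alpha)$.

For the lower bounds, first let $n$ be odd. Consider tournaments in which $S_{ij}$ depends only on $j-i$ modulo $n$. They have $\xi=0$, so
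$\Psi_\alpha=D_\gamma$. The eigenvalues of $S$ are
\[
2\ii\sum_{1\le d<n/2}S_{n,d}\sin(2\pi dl/n),\qquad l\in[n].
\]
If the signs $S_{n,d}$ are chosen at random, then $\mu_1=o(1)$ with high probability, by Hoeffding's inequality. Since $\sum\mu_j^2\to1/2$,
we get $D_\gamma=e^\alpha+o(1)$. If all the signs are positive, we have the carousel. Its nonzero $\mu_j$ are $n^{-1}\cot(\pi\ell/(2n))$, for
odd $\ell<n$. These are at most $\lambda_\ell$ and tend to $\lambda_\ell$, so $D_\gamma=\cosh1/\cos\sqrt\gamma+o(1)$ for $\gamma\ge0$.
For even $n$, delete one team from these examples. Then $\|\xi\|=n^{-1/2}$, and $D_\gamma$ changes by $o(1)$.

It remains to describe the nearly extremal tournaments. Since $\Psi_\alpha\le D_\gamma e^{-2\alpha\|\xi\|^2/3}$, they satisfy
$\|\xi\|\to0$ and $D_\gamma\to c(\alpha)$. If $-1<\gamma\le0$, then $F_\gamma(t)<0$ for $t>0$. If $0<\gamma<\gamma_*$, then \eqref{E_shift} is at most
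$-(\gamma_*^2-\gamma^2)\mu_1^4/2$. Either way, $\mu_1\to0$.

If $\gamma>\gamma_*$, then \eqref{E_shift} forces $\sum_j\mu_j^{2r}\to\sum_\ell\lambda_\ell^{2r}$ for every $r\ge2$, and so $\mu_1\to2/\pi$.
Let $\sigma_j$ be the signs in Lemma~\ref{L_crit}, and place team $j$ at the point $\sigma_je^{\ii\pi j/n}$ of the unit circle.
With $o(n^2)$ exceptions, each team beats exactly those in the half circle ahead of it. Since $\|\xi\|\to0$, we have
$\sum_j\sigma_j\sgn(j-i)=o(n)$ for all but $o(n)$ values of $i$, and hence for all $i$. So all partial sums of the $\sigma_j$ are $o(n)$,
and the points are asymptotically equidistributed. Listing the teams in circular order gives the carousel, up to $o(n^2)$ matches.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{T_count} explains the transition. Among tournaments with equal scores, the carousel has more Hamiltonian
cycles than a quasirandom tournament. However, the scores within a random set of teams are not equal, and the resulting
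penalty $e^{-\xi^TQ\xi}$ is harsher in the directions where $B$ is large. Once more than about $10.58\%$ of the teams are left out,
this outweighs the advantage of the carousel.
\end{remark}

\end{document}
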